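# A short proof of the product-resolvent formula for the Macdonald Lax operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mickler's product-resolvent formula for the Nazarov–Sklyanin Lax operator. Both sides are bilinear forms satisfying the same two identities, and these identities have only one solution. The method also gives a Lax-operator proof of Mickler's two-parameter box-sum identity, which he left open.

## 1. Statements and previous work

Let $K=\mathbb Q(q,t)$ and $\theta=t/q$. Let $\Lambda=K[p_1,p_2,\dots]$ be the ring of symmetric functions, with integral Macdonald basis $J_\lambda$. Let $H=\Lambda[w]$, graded with $\deg w=1$. Write $\pi:H\to\Lambda$ for the substitution $w\mapsto0$, and $\epsilon:H\to K$ for the substitution $p_n\mapsto0$, $w\mapsto1$. Put
$$Q(z)=\sum_{n\ge0}Q_nz^n=\exp\sum_{n\ge1}\frac{1-t^n}{n}p_nz^n .$$
The *Lax operator* on $H$ is $L=\sigma\mathbf Q$, where $\mathbf Q$ is the $\Lambda$-linear map and $\sigma$ the $K$-algebra automorphism given by
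$$\mathbf Qw^k=\sum_{i=0}^kQ_iw^{k-i},\qquad \sigma(p_n)=p_n+(q^{-n}-1)w^n,\qquad \sigma(w)=\theta w .$$
This is the operator of [M1], where $w=z^{-1}$ and $\sigma$ is written $\mathbf Q^\dagger\mathcal D_{t/q}$. It preserves degree, so $u-L$ is invertible over $K(u)$. We extend scalars when needed.

We identify the box in row $i\ge0$ and column $j\ge0$ with its content $t^iq^{-j}$. Let $A_\lambda$ and $R_\lambda$ be the sets of addable and removable boxes of $\lambda$. Put
$$N(u)=\frac{(u-1)(u-\theta)}{(u-t)(u-q^{-1})},\qquad T_{\mu,\nu}(u)=\prod_{x\in\mu,\ y\in\nu}N\Big(\frac u{xy}\Big).$$

**Theorem A (eigenvectors).** *For each $\lambda$ and $a\in A_\lambda$ there is a unique $\Psi_\lambda^a\in H_{|\lambda|}$ with $L\Psi_\lambda^a=a\Psi_\lambda^a$ and $\pi\Psi_\lambda^a=J_\lambda$. These vectors form a basis of $H$, and $J_\lambda=\sum_a\tau_\lambda^a\Psi_\lambda^a$, with $\tau_\lambda^a$ as in (3) below.*

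**Theorem B (main theorem: the product-resolvent formula).** *For all partitions $\mu,\nu$ and all $a\in A_\mu$, $b\in A_\nu$,*
$$\epsilon\,(u-L)^{-1}(\Psi_\mu^a\Psi_\nu^b)=\frac{T_{\mu,\nu}(u)}{u-ab}\,\epsilon(\Psi_\mu^a\Psi_\nu^b).$$

The projection $\pi_\infty$ of [M1] equals $w^n\epsilon$ on $H_n$, so this is exactly [M1, Theorem 1.2].

**Previous work.** Both theorems are due to Mickler [M1], following the Jack case in [MM, M2]. The sequel [M3] identifies $L$ with an operator of Carlsson–Gorsky–Mellit [CGM], which explains the eigenbasis geometrically. The only earlier proof of Theorem B that I know is in [M1, §§3–5]. It has four stages:

1. It constructs the eigenvectors using positivity at real $q,t$ and Zariski density.
2. It normalizes them using Macdonald's principal specialization formula.
3. It computes $w$ and the down map in the eigenbasis, using co-transition measures, a second Lax operator and an induction with spectral projections.
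4. It introduces a product defect, derives a cocycle recursion for it, and computes its trace by another induction.

**What is new.** The contribution is the proof, which occupies §§2–5. Stage 1 becomes a dimension count, and stage 2 disappears. Stage 3 becomes one comparison of poles (Lemma 1), with no induction and no down map. Stage 4 becomes a short uniqueness lemma (Lemma 2) and a visible symmetry. In §6 the same two lemmas prove the two-parameter identity [M1, Theorem 1.3].

No result of [M1, M2, M3] is assumed. We use two published results that [M1] also uses: the Nazarov–Sklyanin theorem and the support of the one-box Pieri rule. To show that they conceal little work, an optional appendix derives both from the eigenvalue equation defining $J_\lambda$.

Some ideas are borrowed. The cyclic spaces $K[L]J_\lambda$ come from [MM]. Relations (1) and (2), the use of multiplication by $Q_1$, and the idea of moving $w$ between two factors appear in [M1, M2, M3]. The argument in §3 is the standard observability argument of linear systems theory.

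## 2. Inputs

Throughout, $\eta\in\Lambda$ and $f,g\in H$. Let $d:H\to\Lambda$ be the $\Lambda$-linear map with $d(w^k)=Q_{k+1}$, and put $c=(1-t)(q^{-1}-1)$. Since $\mathbf Q$ is $\Lambda$-linear, $L=\sigma$ on $\Lambda$, and $\mathbf Q(wf)=w\mathbf Qf+df$, we have
$$L(\eta f)=L\eta\cdot Lf,\qquad \pi L\eta=\eta,\qquad LQ_1=Q_1+cw, \tag{1}$$
$$L(wf)=\theta wLf+L\,df,\qquad \pi L(wf)=df. \tag{2}$$

Define
$$Y_\lambda(u)=\frac1{u-1}\prod_{x\in\lambda}N(u/x)=\frac{\prod_{r\in R_\lambda}(u-\theta r)}{\prod_{a\in A_\lambda}(u-a)}=\sum_{a\in A_\lambda}\frac{a\,\tau_\lambda^a}{u-a}. \tag{3}$$
The second equality is telescoping, and the third defines the nonzero scalars $\tau_\lambda^a$. Since $N(0)=1$, setting $u=0$ gives $\sum_a\tau_\lambda^a=1$. Directly from the definitions,
$$Y_{\lambda+a}(u)=N(u/a)Y_\lambda(u),\qquad T_{\mu,\nu+b}(u)=T_{\mu,\nu}(u)\,(u/b-1)\,Y_\mu(u/b). \tag{4}$$

Put $\rho=\rho_u=\pi(u-L)^{-1}$. The two published results are
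$$Q_1J_\lambda\in\operatorname{span}_K\{J_{\lambda+a}:a\in A_\lambda\}, \tag{Pieri}$$
$$\rho LJ_\lambda=Y_\lambda(u)J_\lambda. \tag{NS}$$
The first is contained in [Mac, VI (6.24)]. The second is [NS, Theorem 1] in our notation, as we now check. That theorem gives
$$u\,\mathcal Q(u\mathcal D_q-\mathcal L)^{-1}\mathcal Q^*J_\lambda=(u-1)\Big(1-\frac{\alpha_\lambda(u)}{\alpha_\lambda(u/t)}\Big)J_\lambda,\qquad \alpha_\lambda(u)=\prod_{i\ge1}\frac{q^{-\lambda_i}-ut^{1-i}}{1-ut^{1-i}} .$$
Here $\mathcal D_q$ is the substitution $w\mapsto qw$. On $wH$ we have $\mathcal Q=\pi\mathbf Q$ and $\mathcal D_q^{-1}\mathcal L=\sigma(1-\pi)\mathbf Q=L-L\mathcal Q$. On $\Lambda$ we have $\mathcal D_q^{-1}\mathcal Q^*=L-1$.

Telescoping along rows gives $\alpha_\lambda(u/t)/\alpha_\lambda(u)=(u-1)Y_\lambda(u)$. So the theorem says that the solution $\chi\in wH\otimes K(u)$ of $(u-L+L\mathcal Q)\chi=u(L-1)J_\lambda$ satisfies $\mathcal Q\chi=(u-1-Y_\lambda^{-1})J_\lambda$. Hence $(u-L)(J_\lambda+\chi)=Y_\lambda^{-1}LJ_\lambda$, and applying $\rho$ gives (NS).

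## 3. Proof of Theorem A

Expand (NS) at $u=\infty$ and use $\sum_a\tau_\lambda^a=1$. For every polynomial $h$ we obtain
$$\pi\,h(L)J_\lambda=\sum_{a\in A_\lambda}\tau_\lambda^a\,h(a)\,J_\lambda .$$
Choose $h$ equal to $1/\tau_\lambda^a$ at $a$ and to $0$ on the rest of $A_\lambda$, and put $\Psi_\lambda^a=h(L)J_\lambda$. Then $\pi L^k\Psi_\lambda^a=a^kJ_\lambda$ for all $k\ge0$, that is,
$$\rho\,\Psi_\lambda^a=\frac{J_\lambda}{u-a}. \tag{5}$$
The right sides are linearly independent over $K$, hence so are the $\Psi_\lambda^a$.

Let $s_n$ be the number of pairs $(\lambda,a)$ with $|\lambda|=n$. Since $|A_\lambda|=1+|R_\lambda|$, we have $s_n=\dim\Lambda_n+s_{n-1}$. Since $H_n=\Lambda_n\oplus wH_{n-1}$, it follows that $s_n=\dim H_n$. So the $\Psi_\lambda^a$ form a basis.

By (5), an element $f\in H$ is therefore determined by the sequence $(\pi L^kf)_{k\ge0}$. Comparing these sequences gives $L\Psi_\lambda^a=a\Psi_\lambda^a$, the expansion of $J_\lambda$, and uniqueness. ∎

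Let $Z_\lambda$ be the span of the $\Psi_\lambda^a$, $a\in A_\lambda$. By (5), $f\in H$ lies in $Z_\lambda$ if and only if $\rho f\in K(u)J_\lambda$.

*Remark (not needed below).* The orthogonality in [M1, Theorem 1.1] also follows. The operator $L=\mathbf Q^\dagger\mathcal D_\theta\mathbf Q$ is self-adjoint for $\langle w^m\eta,w^n\eta'\rangle=\delta_{mn}q^m\langle\eta,\eta'\rangle_{q,t}$. Thus $\langle\Psi_\lambda^a,\Psi_\mu^b\rangle=h(b)\langle J_\lambda,J_\mu\rangle$, which vanishes unless $(\lambda,a)=(\mu,b)$.

## 4. Multiplication by $w$ adds a box

**Lemma 1.** *We have $d\Psi_\lambda^a\in KJ_{\lambda+a}$ and*
$$\rho(w\Psi_\lambda^a)=\frac{Y_{\lambda+a}(u)}{u-\theta a}\,d\Psi_\lambda^a. \tag{6}$$
*In particular, $w\Psi_\lambda^a\in Z_{\lambda+a}$.*

*Proof.* Write $\Psi=\Psi_\lambda^a$. By (2) and (1),
$$(u-L)(w\Psi)=(u-\theta a)w\Psi-L\,d\Psi,\qquad (u-L)(Q_1\Psi)=(u-a)Q_1\Psi-ca\,w\Psi .$$
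Apply $\rho$ to the first equation and $\rho L=u\rho-\pi$ to the second:
$$(u-\theta a)\rho(w\Psi)=\rho L\,d\Psi,\qquad aQ_1J_\lambda=(u-a)\rho L(Q_1\Psi)-cau\,\rho(w\Psi). \tag{7}$$
Eliminate $\rho(w\Psi)$, using $\frac{cau}{(u-a)(u-\theta a)}=1-N(u/a)^{-1}$:
$$\frac a{u-a}\,Q_1J_\lambda=\rho L\Big(Q_1\Psi-d\Psi+\frac{d\Psi}{N(u/a)}\Big).$$
Multiply by $\tau_\lambda^a$ and sum over $a$. The first two terms on the right cancel, because $dJ_\lambda=Q_1J_\lambda$. This leaves
$$Y_\lambda(u)\,Q_1J_\lambda=\rho L\sum_{a\in A_\lambda}\frac{\tau_\lambda^a\,d\Psi_\lambda^a}{N(u/a)}. \tag{8}$$

By (Pieri), write $Q_1J_\lambda=\sum_ag_aJ_{\lambda+a}$ with $g_a\in K$. By (NS) and (4), the left side of (8) equals $\rho L\sum_ag_aJ_{\lambda+a}/N(u/a)$. By (NS), $\rho L$ is injective on $\Lambda\otimes K(u)$. Hence
$$\sum_{a\in A_\lambda}\frac{\tau_\lambda^a\,d\Psi_\lambda^a-g_aJ_{\lambda+a}}{N(u/a)}=0 .$$
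The poles of $1/N(u/a)$ are $a$ and $\theta a$, and no two addable boxes lie on the same diagonal. So the residue at $u=a$ gives $\tau_\lambda^a\,d\Psi_\lambda^a=g_aJ_{\lambda+a}$. Now (6) follows from the first equation of (7) and (NS). ∎

## 5. Proof of the main theorem

Bilinear forms are $K$-bilinear, with values in a field containing $K(u)$. Call a bilinear form $B$ on $H$ *balanced* if $B(wf,g)=B(f,wg)$ for all $f,g$. A statement holds *in total degree $n$* if it holds for homogeneous arguments whose degrees sum to $n$.

**Lemma 2.** *Suppose $B$ is balanced and $uB(\eta,g)=B(L\eta,Lg)$ in total degree $n$, for $\eta\in\Lambda$ and $g\in H$. Then $B=0$ in total degree $n$.*

*Proof.* We show $B(H_k,H_{n-k})=0$ by induction on $k$, starting from $H_{-1}=0$. By balance and induction, $B(wH_{k-1},H_{n-k})=0$. For $\eta\in\Lambda_k$ we have $L\eta-\eta\in wH_{k-1}$, so the hypothesis becomes $B(\eta,(u-L)g)=0$ for $g\in H_{n-k}$. As $u-L$ is invertible, $B(\eta,H_{n-k})=0$. ∎

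**Proof of Theorem B.** We must show that the two symmetric bilinear forms defined by
$$B_1(f,g)=\epsilon\,(u-L)^{-1}(fg),\qquad B_2(\Psi_\mu^a,\Psi_\nu^b)=\frac{T_{\mu,\nu}(u)}{u-ab}\,\epsilon(\Psi_\mu^a)\,\epsilon(\Psi_\nu^b)$$
are equal. Both satisfy
$$uB(\eta,g)-B(L\eta,Lg)=\epsilon(\eta g).$$
For $B_1$ this follows from (1). For $B_2$ the equation holds on pairs of eigenvectors by definition, hence on all pairs. The form $B_1$ is plainly balanced. By Lemma 2, applied to $B_1-B_2$, it remains to show that $B_2$ is balanced.

Let $\delta$ be the linear form on $\Lambda=K[Q_1,Q_2,\dots]$ that is $1$ on each of $Q_1,Q_2,\dots$ and $0$ on every other monomial in them, including $1$. Then $\delta d=\epsilon$. It follows that $\epsilon=\delta\pi(L-1)$ on $H_n$ for $n\ge1$: both sides vanish on $\Lambda_n$, and they agree on $wH_{n-1}$ by (2). Since $\pi(L-1)(u-L)^{-1}=(u-1)\rho-\pi$, equation (6) gives
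$$\epsilon\,(u-L)^{-1}(w\Psi_\mu^a)=\frac{(u-1)Y_{\mu+a}(u)}{u-\theta a}\,\epsilon(\Psi_\mu^a). \tag{9}$$

Now use $w\Psi_\mu^a\in Z_{\mu+a}$, and then (9) at $u/b$ together with (4):
$$
\begin{aligned}
B_2(w\Psi_\mu^a,\Psi_\nu^b)&=T_{\mu+a,\nu}(u)\;\epsilon\big((u-bL)^{-1}w\Psi_\mu^a\big)\,\epsilon(\Psi_\nu^b)\\
&=\frac{T_{\mu+a,\nu+b}(u)}{u-\theta ab}\,\epsilon(\Psi_\mu^a)\,\epsilon(\Psi_\nu^b).
\end{aligned}
$$
The last expression is symmetric under $(\mu,a)\leftrightarrow(\nu,b)$. So it also equals $B_2(\Psi_\mu^a,w\Psi_\nu^b)$, and $B_2$ is balanced. ∎

This completes the proof of the main theorem.

## 6. A further application: the two-parameter identity

Let $\epsilon_v$ be the specialization $p_n\mapsto(1-v^n)/(1-t^n)$. Take indeterminates $v_1,v_2$, put $u=v_1v_2$, and define a linear form $\kappa$ on $\Lambda$ by
$$\kappa(J_\lambda)=\frac{\epsilon_{v_1}(J_\lambda)\,\epsilon_{v_2}(J_\lambda)}{\epsilon_u(J_\lambda)} .$$

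**Theorem C.** *For all partitions $\mu,\nu$, we have $\kappa(J_\mu J_\nu)=\kappa(J_\mu)\kappa(J_\nu)T_{\mu,\nu}(u)$.*

This is [M1, Theorem 1.3]. There it is deduced from an equivalent formula of Warnaar [W, Proposition 3.1], and a Lax-operator proof is stated to be open.

*Proof.* **A recursion for $\kappa$.** Extend $\epsilon_v$ to $H$ by $w\mapsto1$. Since $\epsilon_v(Q_n)=1-v$ for $n\ge1$, we have
$$\epsilon_vd=(1-v)\epsilon_v=\epsilon_v\pi(L-v),$$
where the second equality is checked on $\Lambda$ by (1) and on $wH$ by (2). Thus $\epsilon_v(d\Psi_\nu^b)=(b-v)\epsilon_v(J_\nu)$. By Lemma 1 and induction, all $\epsilon_v(J_\nu)$ and $d\Psi_\nu^b$ are nonzero.

Put $\omega=(1-v_1)(1-v_2)$ and
$$\phi(b)=(b-v_1)(b-v_2)=\omega b+(b-1)(b-u).$$
The formula defining $\kappa$ holds for any nonzero $K$-multiple of a Macdonald function, in particular for $d\Psi_\nu^b$. Hence
$$\kappa(d\Psi_\nu^b)=\frac{\phi(b)}{b-u}\,\kappa(J_\nu),\qquad\text{that is,}\qquad \omega\,\kappa\rho L=\kappa\pi(L-1)-\kappa d. \tag{10}$$

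**The left side.** By (1) and (10), the forms $B(f,g)=\kappa\rho(fg)$ on $H$ and $C(\eta,\eta')=\kappa(\eta\eta')$ on $\Lambda$ satisfy:

- (a) $B$ is balanced;
- (b) $uB(\eta,g)-B(L\eta,Lg)=C(\eta,\pi g)$;
- (c) $\omega B(L\eta,Lg)=C(\eta,\pi(L-1)g)-C(\eta,dg)$.

**The right side.** Define symmetric forms by
$$C'(J_\mu,J_\nu)=\kappa(J_\mu)\kappa(J_\nu)T_{\mu,\nu}(u),\qquad B'(\Psi_\mu^a,\Psi_\nu^b)=\frac{\omega-(a-1)(b-1)}{\omega\,(u-ab)}\,C'(J_\mu,J_\nu).$$
We check that they also satisfy (a)–(c). On eigenvectors, hence always,
$$uB'(f,g)-B'(Lf,Lg)=C'(\pi f,\pi g)-\omega^{-1}C'\big(\pi(L-1)f,\pi(L-1)g\big).$$
This gives (b), since $\pi(L-1)\eta=0$. Next,
$$\omega b\,B'(f,\Psi_\nu^b)=(b-1)\,C'(\pi f,J_\nu)+\frac{\phi(b)}b\,C'(\rho_{u/b}f,J_\nu), \tag{11}$$
$$C'(J_\gamma,d\Psi_\nu^b)=-\frac{\phi(b)}b\,Y_\gamma(u/b)\,C'(J_\gamma,J_\nu). \tag{12}$$
Here (11) is checked on $f=\Psi_\mu^a$ using (5), and (12) follows from (4) and (10).

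Taking $f=LJ_\mu$ in (11), and using (NS) and (12), gives (c). Taking $f=w\Psi_\mu^a$, and using (6) and (12), gives
$$B'(w\Psi_\mu^a,\Psi_\nu^b)=-\frac{C'(d\Psi_\mu^a,d\Psi_\nu^b)}{\omega\,(u-\theta ab)} .$$
This is symmetric in the two pairs, which proves (a).

**Uniqueness.** The differences $B-B'$ and $C-C'$ satisfy (a)–(c), and $(C-C')(\eta,1)=0$. Suppose both vanish in total degree $n-1$, which is vacuous for $n=0$. Since $d$ maps $H_{k-1}$ onto $\Lambda_k$ for $k\ge1$, (c) shows that $C=C'$ in total degree $n$. Then (b) and Lemma 2 give $B=B'$ in total degree $n$. By induction, $C=C'$. ∎

## Appendix. A direct proof of the two inputs

Let $\Gamma_y$ be the substitution $p_n\mapsto p_n+(q^{-n}-1)y^n$, fixing auxiliary variables. Let $E=\mathrm{CT}_y\,Q(1/y)\Gamma_y$, where CT denotes the constant term. We assume only Macdonald's eigenvalue equation, in the form [AMOS, Eq. (32)] recalled in [NS, §1.4]:
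$$EJ_\lambda=(1+c\,\Sigma_\lambda)J_\lambda,\qquad \Sigma_\lambda=\sum_{x\in\lambda}x .$$
We extend $(E-1)/c$ to an operator on $H$ commuting with $L$. The idea is suggested by the tautological bundles in [CGM], but no geometry is used.

**The extension.** Consider the power series
$$m(x)=\frac{x}{(1-tx)(1-x/q)},\qquad \ell(x)=\frac{1-x}{x}\,m(x)=\frac{1+c\,m(x)}{1-\theta x}.$$
The definition of $Q$ gives $\Gamma_wQ(1/y)=(1+c\,m(w/y))\,Q(1/y)$. Write $f(y)$ for $f$ with $w$ replaced by $y$. Then
$$Lf=\Gamma_w\,\mathrm{CT}_y\frac{Q(1/y)f(y)}{1-\theta w/y}=\mathrm{CT}_y\;\ell(w/y)\,Q(1/y)\,\Gamma_wf(y).$$
Define $M$ by the last expression with $m$ in place of $\ell$. Let $E$ act on $H$ coefficientwise in $w$, and put $\Delta=(E-1)/c+M$.

Since $M\Lambda=0$ and $\pi M=0$, we have $\Delta J_\lambda=\Sigma_\lambda J_\lambda$ and $[\Delta,\pi]=0$. We claim that
$$[\Delta,w]=wL,\qquad[\Delta,d]=dL,\qquad[\Delta,L]=0. \tag{13}$$

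The first relation follows from $(y-w)\,m(w/y)=w\,\ell(w/y)$.

For the second, note that $df=\mathrm{CT}_w\,wQ(1/w)f$. Fix $f$ and put $\{h\}=\mathrm{CT}_{w,y}\,h\,Q(1/y)Q(1/w)\Gamma_yf(w)$. Then
$$Edf=\{w+cw\,m(y/w)\},\quad dEf=\{w\},\quad dMf=\{y\,m(y/w)\},\quad dLf=\{y\,\ell(y/w)\}.$$
All four are finite sums, and in the last two we have exchanged the names $w$ and $y$. As $Md=0$, we get $[\Delta,d]f=\{(w-y)\,m(y/w)\}=dLf$.

For the third, put $G=[\Delta,L]$. It vanishes on $\Lambda$, because
$$(E+cM)L\eta=\mathrm{CT}_y\,(1+c\,m(w/y))\,Q(1/y)\,\Gamma_w\Gamma_y\eta=LE\eta .$$
Take the commutator of $\Delta$ with the relation $L(w-d)=\theta wL$ from (2). The first two relations in (13) give $G(w-d)=\theta wG$. Since $Gd=0$, we have $Gw=\theta wG$. Hence $G$ vanishes on every $w^k\Lambda$, which proves (13).

**Proof of (NS) and (Pieri).** On $\Lambda$, the operator $\rho L$ commutes with $\Delta$, whose eigenvalues $\Sigma_\lambda$ are distinct. So $\rho LJ_\lambda=\widetilde Y_\lambda J_\lambda$ for some $\widetilde Y_\lambda\in K(u)$. Clearly $\widetilde Y_\varnothing=1/(u-1)=Y_\varnothing$.

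Suppose (NS) holds in degree $n$. Then §3 applies to $H_n$, and the derivation of (8) is valid for $|\lambda|=n$. Since $\Psi_\lambda^a\in K[L]J_\lambda$, (13) gives
$$\Delta\,d\Psi_\lambda^a=(\Sigma_\lambda+a)\,d\Psi_\lambda^a .$$
Hence $d\Psi_\lambda^a\in KJ_{\lambda+a}$. As $Q_1J_\lambda=\sum_a\tau_\lambda^a\,d\Psi_\lambda^a$, this proves (Pieri) for $\lambda$.

Comparing coefficients of $J_{\lambda+a}$ in (8) now gives $\widetilde Y_{\lambda+a}=N(u/a)Y_\lambda=Y_{\lambda+a}$ whenever $d\Psi_\lambda^a\ne0$. Every partition of $n+1$ arises in this way, because $d$ maps $H_n$ onto $\Lambda_{n+1}$. So (NS) holds in degree $n+1$. ∎
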